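\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\ff{\mathcal{F}}
\newcommand\gc{\mathcal{G}}
\newcommand\cc{\mathbb{C}}
\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\fq{\mathbb{F}_q}
\newcommand\oo{\mathcal{O}}
\newcommand\po{{\mathbb{P}^1}}
\newcommand\xx{\mathbf{x}}
\newcommand\etop{e_{\rm top}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The Gopakumar-Vafa formula for local $\mathbb{P}^1$]{A short proof of the genus zero Gopakumar-Vafa formula for local $\mathbb{P}^1$}
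\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the equivariant genus zero BPS invariants of the total space of $\mathcal{O}_{\mathbb{P}^1}(k)\oplus\mathcal{O}_{\mathbb{P}^1}(-2-k)$ satisfy the Gopakumar-Vafa formula. By listing torus fixed sheaves, Choi established this in degrees up to three, and in degree four for $k\le 100$. Our argument treats all degrees and all $k$ at once. Both sides of the formula are read off from the solution of a single difference equation.
\end{abstract}

\maketitle

\section{Introduction}
Let $N^g_\beta(X)$ be the genus $g$ Gromov-Witten invariant of a Calabi-Yau three-fold $X$ in the class $\beta$. Gopakumar and Vafa \cite{gv} predicted that these rational numbers are governed by integers $n^g_\beta(X)$, the \emph{BPS invariants}. In genus zero the prediction reads
\[ N^0_\beta(X)=\sum_{m|\beta}\frac{n^0_{\beta/m}(X)}{m^3}.\]
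S.~Katz \cite{skatz} suggested that $n^0_\beta(X)$ is the virtual number of stable one-dimensional sheaves with class $\beta$ and Euler characteristic one.

We take $X$ to be \emph{local $\po$}, the total space of $\oo_\po(k)\oplus\oo_\po(-2-k)$, where by symmetry $k\ge -1$. Since $X$ is not compact, both kinds of invariants are defined by residues for a torus action. The genus zero Gromov-Witten invariant $N^{\rm GW}_d(k)$ of degree $d$ is given by a formula of Bryan and Pandharipande \cite{bp}. The sheaf-theoretic invariant $n_d(k)$ was introduced by Choi \cite{choi}, and we recall it in Definition~\ref{bps}.

\begin{thm}[Equivariant GW/GV correspondence]\label{main}
For all $k\ge-1$ and $d\ge1$,
\[ N^{\rm GW}_d(k)=\sum_{m|d}\frac{n_{d/m}(k)}{m^3}.\]
Explicitly, with $\mu$ the M\"obius function,
\begin{equation}\label{closed}
n_d(k)=\frac1{d^3}\sum_{j|d}\mu(d/j)\,(-1)^{kj+1}\binom{(k+1)^2j-1}{j-1}.
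\end{equation}
\end{thm}

The first formula is \cite[Conjecture 1.1]{choi}. Choi proved it for $d\le3$, and by computer for $d=4$ and $k\le100$, through a type by type classification of the torus fixed stable sheaves.

The sheaves in question are twisted Higgs bundles on $\po$, and these have since been counted over finite fields. Building on his work with Schiffmann \cite{ms}, Mozgovoy \cite{moz} expressed the count through an infinite symmetric quiver. Mozgovoy and O'Gorman \cite{mo} then proved, for any curve, a formula in terms of partitions whose origin lies in \cite{cdp}. Rayan \cite{rayan} has recently used it to obtain the Betti numbers over $\po$. The sum over partitions in \cite{mo} specializes to that of Bryan and Pandharipande, so Theorem~\ref{main} can also be extracted from \cite{mo}, and what we offer is a simpler proof. That route rests on Schiffmann's residue formula \cite{sch} and on Mellit's theorems about Macdonald polynomials \cite{mellit}. We need neither of these, nor any classification of fixed sheaves.

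Throughout the paper we put $p=k+1$. The equation
\begin{equation}\label{star}
y(x)=1+x\prod_{a,b=0}^{p-1}y(t^{a-b}x)
\end{equation}
determines, one coefficient after another, a series $y(x)=y(x;t)\in\zz[t^{\pm1}][[x]]$. Write
\[\log y(x)=\sum_{d\ge1}\ell_d(t)\,x^d,\qquad \ell_d(t)\in\qq[t^{\pm1}].\]
The theorem follows at once from three identities:
\begin{align}
n_d(k)&=\frac{(-1)^{kd+1}}{d^2}\sum_{\zeta^d=1}\zeta^{-1}\ell_d(\zeta),\label{one}\\
\ell_{mj}(\zeta)&=\frac{(-1)^{k(m-1)j}}{m}\,\ell_j(1)\qquad\text{for $\zeta$ of order $m$},\label{two}\\
N^{\rm GW}_j(k)&=\frac{(-1)^{kj+1}}{j^2}\,\ell_j(1).\label{three}
\end{align}
The first comes from counting Higgs fields on split bundles, the second from two matrices which commute up to $\zeta$, and the third from the Desnanot-Jacobi identity.

Several ingredients are borrowed. The count in Section~\ref{count} is Mozgovoy's \cite{moz}, and we reprove it by a variant of the truncation argument of \cite{ms}. Passing to $q=1$ through a difference equation is a familiar device in the Donaldson-Thomas theory of quivers \cite{ks,reineke}. Rayan \cite{rayan} averages over roots of unity to count the components of the nilpotent cone. Our two matrices are modeled on the linear problem for Hirota's difference equation \cite{hirota}, and Lemma~\ref{toda} is a Toda equation of the kind known for sums over partitions \cite{okounkov}. The binomial expression for $N^{\rm GW}_d(k)$ was found in \cite{cgmps} by a saddle point analysis. Our contribution is to tie both theories to \eqref{star} and to evaluate its solution at roots of unity.

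Section~\ref{bpsdef} contains the definitions. In Section~\ref{count} we count Higgs bundles over finite fields, and in Section~\ref{diff} we deduce \eqref{one} and prove \eqref{two}. Section~\ref{calc} gives \eqref{three} and the theorem. The reduction of the residue integral to an Euler characteristic is left to Section~\ref{residue}.

\section{Local BPS Invariants and Higgs Bundles}\label{bpsdef}
Let $L$ be the pullback of $\oo_\po(1)$ to $X$. We write $M_d(k)$ for the moduli space of $L$-stable sheaves on $X$ with proper support and Hilbert polynomial $dn+1$; see \cite{hl}. It carries a perfect obstruction theory with tangent spaces $\Ext^1_X(\ff,\ff)$ and obstruction spaces $\Ext^2_X(\ff,\ff)$ \cite{thomas}. Let $T$ be the two-dimensional subtorus of the dense torus of $X$ which preserves the Calabi-Yau form.

\begin{defn}[\cite{choi}]\label{bps}
The \emph{equivariant genus zero BPS invariant} is
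\[ n_d(k)=\sum_i\int_{[M_i]^{\rm vir}}\frac1{e(N_i^{\rm vir})}.\]
Here the $M_i$ are the components of $M_d(k)^T$, with virtual classes and virtual normal bundles as in \cite{gp}, and $e$ is the equivariant Euler class.
\end{defn}

Let $Y\subset X$ be the total space of $\oo_\po(k)$, and let $\overline Y$ be the Hirzebruch surface obtained by adding a section at infinity. Then $K_Y=L^{-k-2}$, and $X$ is the total space of $K_Y$. Over any field, pushing forward to $\po$ identifies pure one-dimensional sheaves $\ff$ on $Y$ having proper support with \emph{Higgs bundles}, that is, pairs $(E,\phi)$ of a vector bundle $E$ on $\po$ and a map $\phi\colon E\to E(k)$. By the rank, degree and slope of $\ff$ we mean those of $E$. Gieseker stability becomes slope stability, and the Hilbert polynomial $dn+1$ corresponds to rank $d$ and degree $1-d$.

\begin{lem}\label{ext}
Let $\ff$ and $\gc$ be Higgs bundles. Then
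\[\sum_i(-1)^i\dim\Ext^i_Y(\ff,\gc)=-k\rk\ff\,\rk\gc.\]
If $\ff$ is semistable and no Harder-Narasimhan slope of $\gc$ is smaller than the slope of $\ff$, then $\Ext^2_Y(\ff,\gc)=0$.
\end{lem}
\begin{proof}
On $\overline Y$, the class $c_1(\ff)$ is $\rk\ff$ times the zero section, whose self-intersection is $k$. So the first claim is the Riemann-Roch theorem. By Serre duality, $\Ext^2_Y(\ff,\gc)$ is dual to $\Hom(\gc,\ff\otimes L^{-k-2})$. This vanishes for reasons of slope, as $k+2>0$.
\end{proof}

The next statement is due to Choi. We include a proof in Section~\ref{residue}.

\begin{prop}\label{sign}
$M_d(k)$ is the moduli space of stable Higgs bundles of rank $d$ and degree $1-d$, and
\[n_d(k)=(-1)^{kd+1}\etop(M_d(k)).\]
\end{prop}

Thus $M_d(k)$ is open in a moduli space of stable sheaves on $\overline Y$. The latter is defined over $\zz$ \cite{langer}, and it is fine because $\chi=1$. In this way $M_d(k)(\fq)$ is the set of stable Higgs bundles over $\fq$ of rank $d$ and degree $1-d$, each with automorphism group $\fq^*$. We return to $\cc$ by the following standard result.

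\begin{thm}[N.~Katz \cite{nkatz}]\label{katz}
Let $Z$ be a separated scheme of finite type over $\zz$. If there is a polynomial $P$ with $|Z(\fq)|=P(q)$ for all prime powers $q$, then $\etop(Z(\cc))=P(1)$.
\end{thm}

\section{Enumeration of Higgs Bundles}\label{count}
In this section we work over $\fq$. A \emph{splitting type} is a finitely supported sequence $r=(r_i)_{i\in\zz}$ of nonnegative integers. The bundle $E_r=\bigoplus\oo_\po(i)^{r_i}$ has rank $|r|=\sum r_i$ and degree $\deg r=\sum ir_i$. Put $\xx^r=\prod x_i^{r_i}$, and let $[\xx^r]$ denote the operation of taking the coefficient of $\xx^r$.

Give a Higgs bundle $\ff$ of rank $d$ the weight
\[\wt(\ff)=q^{-kd(d+1)/2}/|\Aut\ff|.\]
Let $A_r$ be the total weight of the isomorphism classes of Higgs bundles with underlying bundle $E_r$, and let $A=\sum A_r\xx^r$.

\begin{lem}\label{explicit}
Put $b_s=\max(p-|s|,0)-\delta_{s,0}$, so that $b_0=k$. Then
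\[A_r=\frac{q^{\frac12\left(\sum_{i,j}b_{i-j}r_ir_j-k|r|\right)}}{\prod_i(1-q^{-1})(1-q^{-2})\cdots(1-q^{-r_i})}.\]
\end{lem}
\begin{proof}
By the orbit-stabilizer formula,
\[A_r=q^{-k|r|(|r|+1)/2}\,|\Hom(E_r,E_r(k))|/|\Aut E_r|.\]
An endomorphism of $E_r$ is invertible exactly when its diagonal blocks are, so $|\Aut E_r|/|\End E_r|$ is the denominator in the statement. It remains to compute
\[2\dim\Hom(E_r,E_r(k))-2\dim\End E_r-k|r|^2.\]
This is a quadratic form in $r$. With $s=|i-j|$, the $(i,j)$ entry of its symmetric matrix is
\[(p+s)+\max(p-s,0)-(1+s)-\max(1-s,0)-k=b_s.\qedhere\]
\end{proof}

In particular $A_r$ is a rational function of $q$, and it is unchanged when the indices of $r$ are shifted.

There are infinitely many Higgs bundles of a given rank and degree, so we truncate. Call $\ff$ \emph{nonnegative} if its Harder-Narasimhan slopes are at least $0$, or equivalently if it has no nonzero map to a semistable Higgs bundle of negative slope. This property passes to quotients and extensions. It holds whenever $E$ has no summand of negative degree, since then no quotient of $E$ has negative degree. Define $B=\sum B_r\xx^r$ in the same way as $A$, counting only the nonnegative Higgs bundles.

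We say that $r$ has a \emph{gap} if $r=r'+r''$, where $r',r''\ne0$ and $i-j>p$ whenever $r'_i\neq0$ and $r''_j\ne0$. If $r$ has no gap, its support has diameter at most $p(|r|-1)$. So there are finitely many types without a gap in each rank and degree.

\begin{lem}\label{gap}
If $r$ has a gap, then no Higgs bundle $(E_r,\phi)$ is semistable, and $[\xx^r]\log A=[\xx^r]\log B=0$.
\end{lem}
\begin{proof}
Since $\Hom(E_{r'},E_{r''}(k))=0$, every $\phi$ is block triangular. Hence $\ff=(E_r,\phi)$ has the destabilizing subobject $\ff'=(E_{r'},\phi')$, with quotient $\ff''=(E_{r''},\phi'')$.

If $\ff'$ and $\ff''$ are nonnegative, so is $\ff$. Conversely, if $\ff$ is nonnegative, so is $\ff''$. Then $E_{r''}$ has a summand of nonnegative degree, all summands of $E_{r'}$ have positive degree, and $\ff'$ is nonnegative too. Now $B_r/A_r$ is the proportion of the fields $\phi$ for which $\ff$ is nonnegative, and $\phi\mapsto(\phi',\phi'')$ is a linear surjection. Therefore $B_r/A_r=(B_{r'}/A_{r'})(B_{r''}/A_{r''})$. Lemma~\ref{explicit} gives $A_r=A_{r'}A_{r''}$, so also $B_r=B_{r'}B_{r''}$.

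The same holds for any two types supported inside the supports of $r'$ and $r''$. So after setting the variables not occurring in $\xx^r$ to zero, each of $A$ and $B$ is a series in the variables of $\xx^{r'}$ times a series in those of $\xx^{r''}$. The logarithm of such a product has no mixed terms.
\end{proof}

\begin{prop}[cf.\ \cite{moz}]\label{points}
We have
\[|M_d(k)(\fq)|=q^{kd(d+1)/2}(q-1)\sum_{|r|=d,\ \deg r=1}[\xx^r]\log A,\]
where only the finitely many $r$ without a gap contribute.
\end{prop}
\begin{proof}
Let $\ff''$ be semistable, and let all Harder-Narasimhan slopes of $\ff'$ exceed the slope of $\ff''$. In any extension $0\to\ff'\to\ff\to\ff''\to0$, the subobject $\ff'$ is a step of the Harder-Narasimhan filtration of $\ff$, hence is canonical. Summing over the isomorphism classes of such $\ff$ therefore gives
\[\sum_\ff\frac1{|\Aut\ff|}=\frac{|\Ext^1_Y(\ff'',\ff')|}{|\Hom(\ff'',\ff')|\,|\Aut\ff'|\,|\Aut\ff''|}
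=\frac{q^{k\rk\ff'\rk\ff''}}{|\Aut\ff'|\,|\Aut\ff''|},\]
by Lemma~\ref{ext}. In other words, $\sum_\ff\wt(\ff)=\wt(\ff')\wt(\ff'')$.

By Lemma~\ref{gap}, there are finitely many semistable Higgs bundles in each rank and degree, and hence finitely many nonnegative ones. So we may substitute $x_i=t^ix$ in $B$, and induction on the length of the filtration yields
\[B|_{x_i=t^ix}=\prod_{\nu\ge0}\Bigl(1+\sum_{\substack{\ff\text{ semistable}\\ \text{of slope }\nu}}\wt(\ff)\,x^{\rk\ff}t^{\deg\ff}\Bigr)\quad\text{in }\qq[[x,t]].\]
Put $n=1+pd^2$, which is prime to $d$. The coefficient of $x^dt^n$ in the logarithm of the right side is the total weight of the semistable Higgs bundles of rank $d$ and degree $n$. These are stable, and twisting by a power of $L$ identifies them with the points of $M_d(k)(\fq)$. Thus
\[\frac{q^{-kd(d+1)/2}}{q-1}\,|M_d(k)(\fq)|=\sum_{|r|=d,\ \deg r=n}[\xx^r]\log B.\]
Here $B$ may be replaced by $A$. If $r$ has a gap, this is Lemma~\ref{gap}. Otherwise $r$ is supported in $i\ge0$, because $n/d>p(d-1)$, and $A$ and $B$ agree on all types supported there. Finally, shifting indices changes the degree from $n$ to $1$.
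\end{proof}

\section{The Difference Equation}\label{diff}

\subsection{The limit $q\to1$}
From now on $q$ is a variable. Together with Proposition~\ref{sign}, the following gives \eqref{one}.

\begin{prop}\label{euler}
$\displaystyle \etop(M_d(k))=\frac1{d^2}\sum_{\zeta^d=1}\zeta^{-1}\ell_d(\zeta)$.
\end{prop}
\begin{proof}
Let $\sigma_i$ be the substitution $x_i\mapsto qx_i$. By Lemma~\ref{explicit}, raising $r_i$ by one multiplies $A_r$ by $q^{\sum_jb_{i-j}r_j}/(1-q^{-r_i-1})$. This says that
\[A-\sigma_i^{-1}A=x_i\Bigl(\prod_j\sigma_j^{b_{i-j}}\Bigr)A.\]
Put $R_i=(\sigma_i^{-1}A)/A$. Dividing by $A$, we get
\begin{equation}\label{ratio}
R_i=1-x_i\,\frac{\bigl(\prod_j\sigma_j^{b_{i-j}}\bigr)A}{A}.
\end{equation}
Since $(\sigma_jA)/A=1/\sigma_jR_j$, the last fraction telescopes into a finite product of the series $R_j^{\pm1}$, with their variables rescaled by powers of $q$. By induction on the total degree in $\xx$, all coefficients of all the $R_i$ lie in $\zz[q^{\pm1}]$. Let $y_i$ be the value of $1/R_i$ at $q=1$. There \eqref{ratio} becomes $y_i^{-1}=1-x_i\prod_jy_j^{b_{i-j}}$, that is,
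\begin{equation}\label{system}
y_i=1+x_i\prod_jy_j^{\max(p-|i-j|,0)}=1+x_i\prod_{a,b=0}^{p-1}y_{i+a-b}.
\end{equation}
This system determines the $y_i$ and shows that their homogeneous parts are polynomials. Hence we may substitute $x_j=t^jx$ for all $j$, and $y_i$ becomes $y(t^ix)$.

We have $[\xx^r]\log(1/R_i)=(1-q^{-r_i})[\xx^r]\log A$. For $r\ne0$, choosing $i$ with $r_i\neq0$ shows that the limit
\[\omega_r=\lim_{q\to1}\,(q-1)[\xx^r]\log A\]
exists. Taking $i=0$ then gives $[\xx^r]\log y_0=r_0\omega_r$, and so
\begin{equation}\label{ell}
\ell_d(t)=\sum_{|r|=d}r_0\,\omega_r\,t^{\deg r}.
\end{equation}

The right side of Proposition~\ref{points} is an element of $\qq(q)$ with integer values at all prime powers, hence a polynomial. By Theorem~\ref{katz},
\[\etop(M_d(k))=\sum_{|r|=d,\ \deg r=1}\omega_r.\]
Every type of rank $d$ and degree congruent to $1$ modulo $d$ is a shift of a unique type of degree $1$. Along the shifts of a given type, $\omega_r$ is constant and the entries $r_0$ add up to $d$. By \eqref{ell}, the coefficients of $\ell_d(t)$ in degrees congruent to $1$ modulo $d$ therefore add up to $d\,\etop(M_d(k))$. They also add up to $\frac1d\sum_{\zeta^d=1}\zeta^{-1}\ell_d(\zeta)$.
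\end{proof}

\subsection{Roots of unity}
\begin{prop}\label{roots}
Let $\zeta$ be a root of unity of order $m$, and let $\varepsilon=(-1)^{m-1}$. Then
\[\prod_{i=0}^{m-1}y(\zeta^ix;\zeta)=y(\varepsilon^kx^m;1).\]
\end{prop}

Taking logarithms and comparing the coefficients of $x^{mj}$ gives \eqref{two}.

\begin{proof}
In this proof $y_i$ denotes $y(\zeta^ix;\zeta)$, an $m$-periodic sequence in the field $K=\cc((x))$. Put $W=y_0\cdots y_{m-1}$. By \eqref{star} at $t=1$, what we must show is
\begin{equation}\label{goal}
W=1+\varepsilon^kx^mW^{p^2}.
\end{equation}

Let $u_i=y_i\cdots y_{i+p-1}$ and $v_i=y_i\cdots y_{i+p}$. Equation \eqref{star} reads $y_i-1=\zeta^ix\,u_{i-p+1}\cdots u_i$. Since $v_i=u_iy_{i+p}=y_iu_{i+1}$, we obtain
\begin{equation}\label{uv}
v_i-u_i=\zeta^{i+p}x\,u_i\cdots u_{i+p}=\zeta(v_{i+p-1}-u_{i+p}).
\end{equation}
Also $u_iv_{i+p}=v_iu_{i+p+1}$, as both equal $y_i\cdots y_{i+2p}$.

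Let $z$ be a variable. The sequences $(\psi_i)_{i\in\zz}$ in $K[z^{\pm1}]$ with $\psi_{i+m}=z\psi_i$ form a free module of rank $m$. Define two endomorphisms of it by
\[(P\psi)_{i+p}=\zeta^{-i}(u_i\psi_i-\psi_{i+1}),\qquad (Q\psi)_{i+p+1}=\zeta^{-i}(v_i\psi_i-\psi_{i+1}).\]
Composing them, we find
\begin{align*}
\zeta^{2i+p+1}(QP\psi)_{i+2p+1}&=\zeta u_iv_{i+p}\,\psi_i-(\zeta v_{i+p}+u_{i+1})\psi_{i+1}+\psi_{i+2},\\
\zeta^{2i+p+2}(PQ\psi)_{i+2p+1}&=\zeta v_iu_{i+p+1}\,\psi_i-(\zeta u_{i+p+1}+v_{i+1})\psi_{i+1}+\psi_{i+2}.
\end{align*}
The right sides agree by the relations above, with $i+1$ in place of $i$ in \eqref{uv}. Hence $QP=\zeta PQ$.

Let $S$ be the shift $(S\psi)_i=\psi_{i+1}$, so that
\[Q=S^{-p-1}\operatorname{diag}(\zeta^{-i})\,(\operatorname{diag}(v_i)-S).\]
The three factors have determinants $(\varepsilon z)^{-p-1}$, $\varepsilon$ and $W^{p+1}-z$. In the same way, $\det P$ is a unit times $W^p-z$, so $P$ is invertible over $K(z)$. Thus $Q$ is conjugate to $\zeta Q$. As $\zeta$ has order $m$, only the two extreme coefficients of the characteristic polynomial of $Q$ survive:
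\[\det(\xi-Q)=\xi^m-\varepsilon\det Q=\xi^m-(\varepsilon z)^{-p-1}(W^{p+1}-z).\]

Now specialize to $z=W^p=u_0\cdots u_{m-1}$. The sequence defined by $\psi_0=1$ and $\psi_{i+1}=u_i\psi_i$ satisfies $\psi_{i+m}=z\psi_i$, and by \eqref{uv},
\[(Q\psi)_{i+p+1}=\zeta^{-i}(v_i-u_i)\psi_i=\zeta^px\,\psi_{i+p+1}.\]
So $\zeta^px$ is an eigenvalue of $Q$. Therefore $x^m=(\varepsilon W^p)^{-p-1}(W^{p+1}-W^p)$, which is \eqref{goal}.
\end{proof}

\section{The Calculation of the Invariants}\label{calc}

\subsection{Gromov-Witten invariants}
For a partition $\rho$, let $h(s)$ be the hook length of a box $s$, and let $c(\rho)=\sum_{(i,j)\in\rho}(j-i)$ be the total content. Put
\[\tau(x)=\sum_\rho\frac{t^{p\,c(\rho)}\,x^{|\rho|}}{\prod_{s\in\rho}(t^{h(s)}-2+t^{-h(s)})}.\]
By \cite[Corollary 7.2]{bp}, the degree $d$ part of the Gromov-Witten partition function of $X$ is
\[(-1)^{pd}\sum_{|\rho|=d}t^{p\,c(\rho)}\prod_{s\in\rho}\Bigl(2\sin\frac{h(s)\lambda}2\Bigr)^{-2},\qquad t=\exp(\sqrt{-1}\,\lambda).\]
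Since $t^h-2+t^{-h}=-(2\sin(h\lambda/2))^2$, this means that
\begin{equation}\label{gw}
[x^d]\log\tau(x)=(-1)^{kd}\sum_{g\ge0}N^g_{d[\po]}(X)\,\lambda^{2g-2},
\end{equation}
where $N^0_{d[\po]}(X)=N^{\rm GW}_d(k)$.

\begin{lem}\label{toda}
$\tau(tx)\,\tau(t^{-1}x)-\tau(x)^2=x\,\tau(t^px)\,\tau(t^{-p}x)$.
\end{lem}
\begin{proof}
The coefficients on both sides are rational in $t$, so we may assume $0<t<1$. Let
\[f(x)=\sum_{n\ge0}t^{(p+1)\binom n2}x^n,\qquad H_N(x)=\det\bigl(f(t^{i+j}x)\bigr)_{0\le i,j<N}.\]
The Desnanot-Jacobi identity for $H_{N+1}(x)$ is
\begin{equation}\label{dj}
H_N(x)H_N(t^2x)-H_N(tx)^2=H_{N+1}(x)H_{N-1}(t^2x).
\end{equation}
By the Cauchy-Binet formula,
\[H_N(x)=\sum_{n_1>\dots>n_N\ge0}\det(t^{in_j})^2\prod_jt^{(p+1)\binom{n_j}2}x^{n_j}.\]
Write $n_j=\rho_j+N-j$. Then $\det(t^{in_j})$ is a fixed Vandermonde determinant times the Schur polynomial $s_\rho(1,t,\dots,t^{N-1})$, and $\sum_j\binom{n_j}2=\binom N3+c(\rho)+(N-1)|\rho|$. Hence $H_N(x)$ is a nonzero constant times $x^{\binom N2}\tau_N(t^{(p+1)(N-1)-1}x)$, where
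\[\tau_N(x)=\sum_\rho s_\rho(1,t,\dots,t^{N-1})^2\,t^{(p+1)c(\rho)+|\rho|}x^{|\rho|}.\]
With $t^{(p+1)(N-1)}x$ renamed $x$, equation \eqref{dj} becomes
\[\tau_N(tx)\,\tau_N(t^{-1}x)-\tau_N(x)^2=\gamma_N\,x\,\tau_{N+1}(t^px)\,\tau_{N-1}(t^{-p}x)\]
for a constant $\gamma_N$. The coefficient of $x$ shows that $\gamma_N=(1-t^N)^2$.

Let $N\to\infty$, so that $\gamma_N\to1$. The hook formula \cite[I.3, Example 2; I.1, Examples 2 and 3]{mac} states that
\[s_\rho(1,t,t^2,\dots)^2=t^{-c(\rho)-|\rho|}\prod_{s\in\rho}(t^{h(s)}-2+t^{-h(s)})^{-1}.\]
Thus $\tau_N\to\tau$ coefficientwise, and the lemma follows.
\end{proof}

\begin{prop}\label{gwell}
We have $y(x)=\tau(tx)\tau(t^{-1}x)/\tau(x)^2$, and \eqref{three} holds.
\end{prop}
\begin{proof}
Call the ratio $\tilde y(x)$. Telescoping in $a$ and then in $b$ gives
\[\prod_{a,b=0}^{p-1}\tilde y(t^{a-b}x)=\frac{\tau(t^px)\,\tau(t^{-p}x)}{\tau(x)^2}.\]
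By Lemma~\ref{toda}, $\tilde y$ solves \eqref{star}, so $\tilde y=y$. It follows that
\[\ell_j(t)=(t^j-2+t^{-j})\,[x^j]\log\tau(x).\]
Inserting \eqref{gw} and letting $\lambda\to0$, we get $\ell_j(1)=-j^2(-1)^{kj}N^{\rm GW}_j(k)$.
\end{proof}

\subsection{BPS invariants}
\begin{proof}[Proof of Theorem~\ref{main}]
Group the roots of unity in \eqref{one} by their order $m$. The inverses of those of order $m$ add up to $\mu(m)$. So \eqref{two} and \eqref{three} give
\[n_d(k)=\sum_{mj=d}\frac{\mu(m)}{m^3}\cdot\frac{(-1)^{kj+1}\ell_j(1)}{j^2}=\sum_{m|d}\frac{\mu(m)}{m^3}\,N^{\rm GW}_{d/m}(k).\]
M\"obius inversion turns this into the Gopakumar-Vafa formula.

At $t=1$, the series $w=y-1$ satisfies $w=x(1+w)^{p^2}$. By Lagrange inversion,
\[\ell_j(1)=\frac1j[w^{j-1}](1+w)^{p^2j-1}=\frac1j\binom{p^2j-1}{j-1},\]
where $\binom{-1}{j-1}=(-1)^{j-1}$ in the case $p=0$. This proves \eqref{closed}.
\end{proof}

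\begin{ex}
For $d\le4$, formula \eqref{closed} gives the values listed in \cite{choi}:
\begin{align*}
n_1(k)&=(-1)^{p}, & n_2(k)&=-\lfloor p^2/4\rfloor,\\
n_3(k)&=(-1)^{p}\,\frac{p^2(p^2-1)}6, & n_4(k)&=-\frac{p^2(p^2-1)(2p^2-1)}{12}.
\end{align*}
For $k=1$ it gives $\etop(M_5(1))=31$ and $\etop(M_6(1))=156$, in agreement with the Betti numbers tabulated in \cite{moz}.
\end{ex}

\section{The Residue Integral}\label{residue}
It remains to prove Proposition~\ref{sign}. The argument is essentially that of \cite{choi}, and it uses only Lemma~\ref{ext}.

\begin{proof}[Proof of Proposition~\ref{sign}]
Let $M'$ be the moduli space of stable Higgs bundles of rank $d$ and degree $1-d$. By Lemma~\ref{ext}, $\Ext^2_Y(\ff,\ff)=0$ at each of its points, and $M'$ is smooth of dimension $kd^2+1$.

For $\ff\in M_d(k)$, multiplication by the equation of $Y\subset X$ is a map $\ff\to\ff\otimes L^{-k-2}$. Stability forces every such map to vanish, so $\ff$ is a sheaf on $Y$. Thus $M'$ is a closed subscheme of $M_d(k)$ with the same points. The divisor $Y$ has normal bundle $L^{-k-2}$, so there is an exact sequence
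\[0\to\Ext^1_Y(\ff,\ff)\to\Ext^1_X(\ff,\ff)\to\Hom(\ff,\ff\otimes L^{-k-2})=0.\]
The two schemes therefore have the same tangent spaces. As $M'$ is smooth, they are equal.

The torus $T$ contains a subgroup scaling the fibers of $Y$, so a $T$-fixed sheaf is supported on the zero section. The sheaves with this support form a closed subset of the projective moduli space of stable sheaves on $\overline Y$. Hence each fixed component $M_i$ is smooth and compact. Let $N_i$ be its normal bundle.

Because $T$ preserves the Calabi-Yau form, Serre duality identifies the obstruction bundle equivariantly with the cotangent bundle of $M_d(k)$. Separating fixed and moving parts, we get
\[[M_i]^{\rm vir}=e(T^*M_i)\cap[M_i],\qquad\frac1{e(N_i^{\rm vir})}=\frac{e(N_i^*)}{e(N_i)}=(-1)^{\rk N_i}.\]
So $M_i$ contributes $(-1)^{kd^2+1}\etop(M_i)$ to $n_d(k)$. Finally, $kd^2\equiv kd$ modulo $2$, and a variety with a torus action has the same Euler characteristic as its fixed locus.
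\end{proof}

\end{document}
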